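\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand\labelenumi{\normalfont\textbf{[\arabic{enumi}]}}
\newcommand{\topic}[1]{\par\bigskip\noindent{\large\scshape #1.}\ }

\newcommand{\X}{\mathbb{X}}
\newcommand{\Xh}{\widehat{\mathbb{X}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
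\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\LieAlg}{\mathsf{LieAlg}}
\newcommand{\SMan}{\mathsf{SMan}}

\title{Lie's second and third theorems in tangent categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\topic{Abstract}
Lanfranchi attached a differential Lie algebra to each Lie group of a Cartesian tangent category, and characterized Lie groups as the group objects with negatives whose Lie functor is representable compatibly with the tangent structure. We sharpen the characterization and supply the reverse direction of the correspondence.

We show that every group object has negatives, that the compatibility condition is automatic, and that a group object is a Lie group exactly when one explicit idempotent splits. We then prove Lie's second and third theorems in Garner's category of tangent modules, into which any Cartesian tangent category embeds fully. There, the functor $\Lie$ has a left adjoint, which gives an equivalence between differential Lie algebras with negatives and infinitesimal groups. No scalars, no division by integers, and no finiteness assumptions are needed. Finally, we classify all group objects of this category by Harish-Chandra pairs, and we determine all the identities satisfied by the Lie algebras of Lie groups in tangent categories.

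\par\noindent\rule{\textwidth}{1pt}
\tableofcontents

\section{Introduction}
Lie theory compares a group with its linear approximation at the unit, and the comparison runs in two directions. Differentiation produces a Lie algebra from a Lie group. Integration goes back: Lie's third theorem produces a group from a Lie algebra, and Lie's second theorem produces group homomorphisms from Lie algebra homomorphisms. Together, they say that \textbf{the functor $\Lie$ has a left adjoint with invertible unit}.

\topic{Tangent categories}
The tangent categories of Rosick\'y~\cite{Ro} and of Cockett and Cruttwell~\cite{CC14} axiomatize the tangent bundle functor $\T$. Their models include smooth manifolds and affine schemes over any commutative ring. The axioms provide no scalars and no solutions of differential equations. Thus neither flows nor the Baker--Campbell--Hausdorff series are available for integration.

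\topic{The Lie algebra of a Lie group}
Differentiation is well understood in this setting. Cockett and Schwarz~\cite{CS} trivialized the tangent bundle of a group object $G$ which has a tangent space $\T_\e G$ at the unit, and studied its left-invariant vector fields; see also~\cite{AB}. Lanfranchi~\cite{La} calls such a group a \textbf{Lie group}. He proves that $G$ is a Lie group if and only if it has negatives and its Lie functor is tangently representable \cite[Theorem~4.20]{La}. He also makes $\T_\e G$ into a differential Lie algebra $\Lie(G)$, functorially in $G$ \cite[Theorems~5.12 and~6.2]{La}. In~\cite{La2} he computes the Lie algebras of general linear groups.

For the reverse direction, \cite[Definition~6.3]{La} calls a tangent category a \textbf{Lie tangent category} when $\Lie$ has a left adjoint. The example given there, connected manifolds, rests on the classical theorems.

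\topic{Earlier work on integration}
Garner~\cite{Ga} embedded each small tangent category into a category of presheaves enriched in Weil spaces. In the introduction of~\cite{Ga} he announced, for future work, a formal integration of Lie algebras in Weil spaces which could be transported along the enrichment. We know of no published statement or proof, but this is the strategy we follow, and the credit for it is his. MacAdam~\cite{Ma} described involution algebroids as functors on Weil algebras. In a locally presentable tangent category, he obtained a left adjoint to the Lie functor of groupoids as a Kan extension. The existence of an adjoint does not make its unit invertible, which is the main point here. Burke~\cite{Bu} proved a version of Lie's second theorem in synthetic differential geometry.

On the algebraic side, Bertram~\cite{Be08} computed the group laws of the higher tangent groups $(\T^nG)_\e$, and Didry~\cite{Di} showed that these formulas define groups for any Lie algebra over any commutative ring; see also~\cite{Vi,Ni}. The groups of Section~\ref{sub:construction} are a variant of theirs. Bertram~\cite{Be14} also studied group-valued functors on Weil algebras, and pointed out that manifolds do not embed fully into such a functor category.

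\topic{Main goal of the paper}
We prove Lie's second and third theorems for the differential Lie algebras of an \emph{arbitrary} Cartesian tangent category $\X$. The integrating group need not exist in $\X$ (Example~\ref{ex:char2}), so one must allow new objects. We show that Garner's full embedding $\Y\colon\X\to\Xh$ into \textbf{tangent modules} always provides enough of them.

\topic{Lie groups and idempotents}
Our first result is elementary. It removes both side conditions from \cite[Theorem~4.20]{La}. Every group object has negatives, contrary to the expectation in \cite[Remark~2.26]{La}. Moreover, a group object is a Lie group as soon as its Lie functor is representable in the ordinary sense, and this happens exactly when an explicit idempotent of $\T G$ splits (Theorem~\ref{thm:characterization}).

\topic{Lie's second and third theorems}
Call a group of $\Xh$ \textbf{infinitesimal} if every morphism into it from an object of $\X$ is constant at the unit. Our main result, Theorem~\ref{thm:main}, states the following for every $\X$.
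\begin{enumerate}
\item Every group of $\Xh$ is a Lie group, and $\Y$ commutes with $\Lie$.
\item The functor $\Lie$ of $\Xh$ has a left adjoint $\Gamma$. The unit $\fa\to\Lie(\Gamma\fa)$ is invertible if and only if $\fa$ has negatives.
\item $\Gamma$ is an equivalence from differential Lie algebras with negatives to infinitesimal groups.
\end{enumerate}
In particular, a differential Lie algebra of $\X$ is integrable in some full extension of $\X$ if and only if it has negatives. The integration is formal: for manifolds, $\Gamma$ returns an infinitesimal neighbourhood of the unit, and not the simply connected group.

\topic{The classification of group objects}
Theorem~\ref{thm:HC} goes beyond infinitesimal groups. It identifies the category of \emph{all} groups of $\Xh$ with a category of Harish-Chandra pairs. Such a pair consists of a differential Lie algebra and a presheaf of groups acting on it, linked by a solution of the Maurer--Cartan equation. Classifications of this shape are familiar for supergroups, and Chen, Sun and Wang~\cite{CSW} recently proved one for groups in formal manifolds.

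\topic{Conventions}
We compute with generalized elements and write $f(v)$ for $f\circ v$. Juxtaposition denotes multiplication in a group, and $(g,h)=ghg^{-1}h^{-1}$. Throughout, $\X$ is a Cartesian tangent category. We take $\X$ to be small, enlarging the universe if necessary.

\section{Lie groups and idempotents}
In this section we sharpen the characterization of Lie groups. We first fix the terminology, which follows~\cite{La}.

\subsection{Background}
The tangent structure of $\X$ is written $(\T,p,z,s,l,c)$, and $\T_nM$ is the $n$-fold pullback of $p_M$; see~\cite{CC14} for the axioms. The functors $\T$ and $\T_n$ preserve finite products. Hence they preserve group objects, and the components of $p,z,s,l,c$ at a group object are homomorphisms.

A \textbf{differential object}~\cite{CC18} is a commutative monoid $V$ with a lift $\lambda\colon V\to\T V$. We use the following axioms, where $\T V$ is a monoid under $\T+$.
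\begin{description}
\item[D.1] $\lambda$ is additive and $p\circ\lambda=0$.
\item[D.2] $\T\lambda\circ\lambda=l\circ\lambda$.
\item[D.3] The map $V\times V\to\T V$, $(v,v')\mapsto z(v)+\lambda(v')$, is invertible.
\end{description}
A morphism is \textbf{linear} if it commutes with the lifts. Linear morphisms are additive~\cite{CC18}.

\begin{definition}
A \textbf{quasi-Lie rig} is a commutative monoid with a biadditive bracket such that
\[
[a,b]+[b,a]=0,\qquad [[a,b],d]+[[b,d],a]+[[d,a],b]=0.
\]
It is a \textbf{quasi-Lie ring} if the monoid is a group. A \textbf{differential Lie algebra} \cite[Definition~5.1]{La} is a differential object with a bracket which makes it an internal quasi-Lie rig and is bilinear:
\[
\lambda[v,v']=[\lambda(v),z(v')]=[z(v),\lambda(v')].
\]
Here $\T V$ carries the bracket $\T[,]$. We say that it \textbf{has negatives} if the monoid is a group object. With bracket-preserving linear morphisms, differential Lie algebras form a category $\LieAlg(\X)$.
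\end{definition}

In a quasi-Lie ring, the Jacobi identity is equivalent to $\ad_{[a,b]}=\ad_a\ad_b-\ad_b\ad_a$, where $\ad_a=[a,-]$.

\begin{definition}[{\cite{La}}]
A group object $G$ is a \textbf{Lie group} if the pullback $\iota\colon\T_\e G\to\T G$ of $p_G$ along the unit exists and is preserved by every $\T^n$. The \textbf{Lie functor} of $G$ sends an object $P$ to the set $\g(P)$ of morphisms $X\colon G\times P\to\T G$ with
\[
p(X(g,q))=g,\qquad X(gh,q)=z(g)\,X(h,q).
\]
These are the \textbf{$P$-parametrized left-invariant vector fields}.
\end{definition}

\subsection{The Maurer--Cartan idempotent}
The next lemma is an Eckmann--Hilton argument, as in \cite[Theorem~2]{CS}, but it is carried out without passing to a fibre.

\begin{lemma}\label{lem:negatives}
Let $G$ be a group object and let $v,w\colon P\to\T G$ satisfy $p(v)=p(w)=g$. Then $v+w=v\,z(g)^{-1}w$. Moreover, the additive bundle $p_G$ has negatives, and $v-w=v\,w^{-1}z(g)$.
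\end{lemma}
\begin{proof}
In the group $\X(P,\T_2G)$ we have $\langle v,w\rangle=\langle v,z(g)\rangle\langle z(g),z(g)\rangle^{-1}\langle z(g),w\rangle$. Applying the homomorphism $s$ gives the first formula. By that formula, $z(g)w^{-1}z(g)$ is an additive inverse of $w$, and the last formula follows.
\end{proof}

Define the \textbf{Maurer--Cartan idempotent} of $G$ by
\[
\mu\colon\T G\to\T G,\qquad \mu(v)=z(p(v))^{-1}v.
\]
We have $p(\mu(v))=1$ for all $v$, and $\mu(v)=v$ if $p(v)=1$. So $\mu$ is idempotent, and it fixes exactly the vectors over the unit.

\begin{lemma}\label{lem:fixed}
The assignment $a\mapsto X_a$, where $X_a(g,q)=z(g)a(q)$, is a bijection
\[
\{a\colon P\to\T G\mid p(a)=1\}\cong\g(P),
\]
natural in $P$.
\end{lemma}
\begin{proof}
Since $p$ and $z$ are homomorphisms, $X_a$ lies in $\g(P)$. The inverse sends $X$ to $X(1,-)$, because $X(g,q)=z(g)X(1,q)$.
\end{proof}

\subsection{A sharper characterization of Lie groups}

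\begin{theorem}\label{thm:characterization}
Every group object $G$ of $\X$ admits negatives, and the following are equivalent:
\begin{enumerate}
\item $G$ is a Lie group;
\item the ordinary pullback of $p_G$ along the unit exists;
\item the Lie functor of $G$ is representable;
\item the idempotent $\mu$ splits;
\item $p_G$ is isomorphic over $G$ to a projection $G\times F\to G$, for some object $F$.
\end{enumerate}
In particular, if idempotents split in $\X$, then every group object is a Lie group.
\end{theorem}
\begin{proof}
Negatives are given by Lemma~\ref{lem:negatives}. An idempotent splits if and only if its presheaf of fixed points is representable. So, by Lemma~\ref{lem:fixed}, conditions [2], [3] and [4] assert the representability of the same presheaf.

If $\iota\colon F\to\T G$ represents it, then $(g,a)\mapsto z(g)\iota(a)$ is an isomorphism $G\times F\to\T G$ over $G$, with inverse $v\mapsto\langle p(v),\mu(v)\rangle$. This is the trivialization of~\cite{CS}, and it gives [5].

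The pullback of $G\times F\to G$ along the unit is $F$. This pullback is preserved by any functor which preserves finite products, in particular by $\T^n$. So [5] implies [1]. Finally, [1] implies [2] by definition.
\end{proof}

The remaining condition cannot be dropped.

\begin{example}
Consider the full subcategory of $\SMan$ on the point and the manifolds diffeomorphic to $(S^1)^k\times\mathbb R^n$ with $k\geq1$ and $n\geq0$. It is closed under products and under all $\T_m$, so it is a Cartesian tangent category. The group $S^1$ is not a Lie group in it, since a splitting of $\mu$ would be an object diffeomorphic to $\mathbb R$.
\end{example}

\section{Weil groups}
In this section we study the algebraic structure formed by all the higher tangent groups of a group object. We show that its part over the unit is equivalent to a quasi-Lie ring.

\subsection{Weil algebras and Weil spaces}
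Let $W_n=\N[x_1,\dots,x_n]/(x_ix_j)_{i\leq j}$ and $W=W_1$. The category $\WW$ has as objects the formal tensor products $W_{n_1}\ot\dots\ot W_{n_k}$, including $\N$, and as morphisms the rig homomorphisms. Each $A\in\WW$ is a free $\N$-module on its nonzero monomials. A morphism $W\to A$ amounts to an element $u$ with $u^2=0$. We write $W\ot W=\N[x,y]/(x^2,y^2)$, with $x$ in the first factor.

The category $\WW$ is a tangent category with $\T A=W\ot A$. Its structure maps come from the augmentation $p$ and the unit $z$ of $W$, from $s(x_i)=x$ and $l(x)=xy$, and from the swap $c$ of $x$ and $y$. The \textbf{tangent limits} are the pullbacks $\T_nA$ and the limits which express the universality of the vertical lift. The latter involve the map $\xi\colon W_2\to W\ot W$ with $\xi(x_1)=y$ and $\xi(x_2)=xy$.

\begin{theorem}[Leung~\cite{Le}, in the form of {\cite[Section~2]{Ga}}]\label{thm:leung}
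Up to isomorphism, tangent structures on a category $\mathbb C$ correspond to strict monoidal functors $A\mapsto\T_A$, from $\WW$ to the endofunctors of $\mathbb C$, which send tangent limits to pointwise limits. Under this correspondence $\T_{W_n}=\T_n$. Moreover, for a tangent category $\mathbb C$, evaluation at $\N$ is an equivalence from the category of strong tangent functors $\WW\to\mathbb C$ and tangent transformations to $\mathbb C$.
\end{theorem}

Thus $p_{\T M}$ corresponds to $x\mapsto0$, and $\T p_M$ to $y\mapsto0$. For a functor on $\WW$, we write $\varphi_*$ for the action of a morphism $\varphi$, and also for that of $\varphi\ot A$.

\begin{definition}[{\cite{Ga,Ma}}]
A \textbf{Weil space} is a functor $M\colon\WW\to\Set$ which preserves tangent limits. Explicitly, for every $A$:
\begin{description}
\item[WS.1] $M(W_n\ot A)$ is the $n$-fold pullback of $M(W\ot A)\to M(A)$;
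\item[WS.2] $\xi_*\colon M(W_2\ot A)\to M(W\ot W\ot A)$ is injective, and its image consists of the elements which $y\mapsto0$ sends into $z_*M(A)$.
\end{description}
Weil spaces and natural transformations form a category $\EE$. A \textbf{Weil group} is a group object of $\EE$.
\end{definition}

By the symmetry of $\ot$, these conditions hold with the factors in any order.

\subsection{The quasi-Lie ring of a Weil group}
For a Weil group $G$, set
\[
L(G)=\ker(G(W)\to G(\N)),\qquad G^0(A)=\ker(G(A)\to G(\N)).
\]
Constant functors are Weil spaces and kernels commute with limits, so $G^0$ is a Weil group. The unit $\N\to A$ gives $G(A)=G^0(A)\rtimes G(\N)$.

We write $L(G)$ additively. For $a\in L(G)$ and $u\in A$ with $u^2=0$, let $e^{ua}\in G^0(A)$ be the image of $a$ under $x\mapsto u$. Then $\varphi_*e^{ua}=e^{\varphi(u)a}$, and $e^{ua}=1$ when $u=0$. This notation, and the description of the bracket by a commutator, come from \cite[II, \S4]{DG}.

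\begin{lemma}\label{lem:lift}
The maps $l_*\colon G(W\ot A)\to G(W\ot W\ot A)$ are injective. An element of $G(W\ot W)$ which is killed by both $x\mapsto0$ and $y\mapsto0$ equals $e^{xya}$ for a unique $a\in L(G)$.
\end{lemma}
\begin{proof}
The map $l$ is the split monomorphism $x\mapsto x_2$ followed by $\xi$, so $l_*$ is injective by \textbf{WS.2}. If $g$ is killed by $y\mapsto0$, then $g=\xi_*h$ for some $h\in G^0(W_2)$. By \textbf{WS.1}, $h=e^{x_1b}e^{x_2a}$ with $a,b\in L(G)$, so $g=e^{yb}e^{xya}$. If $g$ is also killed by $x\mapsto0$, then $b=0$.
\end{proof}

We may therefore define a bracket on $L(G)$ by $e^{xy[a,b]}=(e^{xa},e^{yb})$.

We will use one identity twice. Let $L$ be an Abelian group with a biadditive bracket, and let $u,v\in A$ have square zero. On $A\ot L=A\ot_\N L$, the operator $\id+u\,\ad_a$ has inverse $\id-u\,\ad_a$. Expanding the product of the four factors gives
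\begin{equation}\label{eq:operators}
(\id+u\,\ad_a,\ \id+v\,\ad_b)=\id+uv\,(\ad_a\ad_b-\ad_b\ad_a).
\end{equation}

\begin{proposition}\label{prop:relations}
For a Weil group $G$, $L(G)$ is a quasi-Lie ring, functorially in $G$. For $u,v\in A$ of square zero, the following relations hold:
\begin{description}
\item[R.1] $e^{u(a+b)}=e^{ua}e^{ub}$;
\item[R.2] $e^{(u+v)a}=e^{ua}e^{va}$ whenever $uv=0$;
\item[R.3] $(e^{ua},e^{vb})=e^{uv[a,b]}$.
\end{description}
\end{proposition}
\begin{proof}
\textbf{R.1} holds because $G$ takes values in groups, and \textbf{R.3} follows from the definition of the bracket by substitution. Taking $u=v=x$ in \textbf{R.3} shows that $L(G)$ is Abelian. The elements $e^{(x_1+x_2)a}$ and $e^{x_1a}e^{x_2a}$ have the same two projections, so they agree by \textbf{WS.1}. Substitution gives \textbf{R.2}.

By \textbf{R.3}, $e^{xy[b,a]}=(e^{yb},e^{xa})=(e^{xa},e^{yb})^{-1}$, which proves antisymmetry. In any group, $(gg',h)=g(g',h)g^{-1}(g,h)$. Since $e^{xa}$ commutes with every $e^{xyd}$, this shows that the bracket is additive in its first variable, and hence in both.

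For the Jacobi identity, let $A=W\ot W$ and let $w$ be the new variable of $W\ot A$. The elements $e^{wmd}$, for monomials $m\in A$, commute with one another. So $j(m\ot d)=e^{wmd}$ defines a homomorphism $j\colon A\ot L(G)\to G(W\ot A)$. For $u\in\{x,y,xy\}$, \textbf{R.3} gives
\[
e^{ua}\,j(\eta)\,e^{-ua}=j\big((\id+u\,\ad_a)\eta\big).
\]
Conjugate $j(1\ot d)$ by both sides of $(e^{xa},e^{yb})=e^{xy[a,b]}$ and use~\eqref{eq:operators}. This yields
\[
e^{wxy([a,[b,d]]-[b,[a,d]])}=e^{wxy[[a,b],d]}.
\]
The map $d\mapsto e^{wxyd}$ is a composite of two maps $l_*$, so it is injective. The Jacobi identity follows. Finally, homomorphisms of Weil groups preserve the equation which defines the bracket.
\end{proof}

\begin{lemma}\label{lem:conservative}
A homomorphism $f\colon G\to H$ of Weil groups which is bijective at $\N$ and at $W$ is invertible.
\end{lemma}
\begin{proof}
We show that $f$ is bijective at each Weil algebra, by induction on the number $k$ of its tensor factors. For $k\leq1$ this follows from \textbf{WS.1}. Let $k\geq2$, and let $A$ have $k-2$ factors.

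The map $y\mapsto0$ is a split surjection $G(W\ot W\ot A)\to G(W\ot A)$. By \textbf{WS.2}, its kernel is naturally isomorphic to the kernel of $G(W_2\ot A)\to G(A)$. By induction, $f$ is bijective on this kernel and on the quotient. Hence it is bijective at $W\ot W\ot A$. Applying \textbf{WS.1} to the second factor and then to the first, $f$ is bijective at $W_m\ot W_n\ot A$.
\end{proof}

\subsection{The Weil group of a quasi-Lie ring}\label{sub:construction}
We now take the three relations as a presentation. The task is to show that the presented groups do not collapse.

\begin{definition}
Let $L$ be a quasi-Lie ring. The group $\Gamma_L(A)$ is generated by symbols $e^{ua}$, for $a\in L$ and $u\in A$ with $u^2=0$, subject to \textbf{R.1}--\textbf{R.3}. The rule $\varphi_*e^{ua}=e^{\varphi(u)a}$ makes $\Gamma_L$ a functor on $\WW$.
\end{definition}

By \textbf{R.2}, $e^{ua}=1$ when $u=0$. In particular, $\Gamma_L(\N)$ is trivial.

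\begin{lemma}\label{lem:monomials}
The group $\Gamma_L(A)$ is presented by the generators $e^{ma}$, where $m$ is a nonconstant monomial, subject to \textbf{R.1} and \textbf{R.3}. Here $e^{mn[a,b]}$ is read as $1$ when $mn=0$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be the group so presented. Write an element $u$ of square zero as a sum $\sum_im_i$ of monomials, with repetitions allowed. The coefficients lie in $\N$, so nothing cancels in $u^2$, and $m_im_{i'}=0$ for all $i,i'$. By \textbf{R.2}, the evident homomorphism $\Gamma'\to\Gamma_L(A)$ is therefore surjective.

We construct a left inverse by sending $e^{ua}$ to $\prod_ie^{m_ia}$. All the elements $e^{m_ia}$ and $e^{m_{i'}b}$ commute in $\Gamma'$. So this product is well defined, and it satisfies \textbf{R.1} and \textbf{R.2}.

To check \textbf{R.3}, let $v=\sum_jn_j$ have square zero, and consider the subgroup generated by all $e^{m_ia}$ and $e^{n_jb}$. A commutator of two generators is trivial or equals $e^{\pm m_in_j[a,b]}$, which commutes with every generator. Thus the derived subgroup is central, and the commutator is multiplicative in each variable. Hence
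\[
\Big(\prod_ie^{m_ia},\prod_je^{n_jb}\Big)=\prod_{i,j}e^{m_in_j[a,b]},
\]
which is \textbf{R.3}.
\end{proof}

\begin{lemma}\label{lem:semidirect}
The rule $e^{ma}\mapsto\id+m\,\ad_a$ defines an action of $\Gamma_L(A)$ on $A\ot L$. For the diagonal action, there is an isomorphism
\[
\Gamma_L(W_n\ot A)\cong(A\ot L)^n\rtimes\Gamma_L(A).
\]
It fixes the generators of $\Gamma_L(A)$ and sends $e^{x_imb}$ to $m\ot b$ in the $i$-th copy of $A\ot L$.
\end{lemma}
\begin{proof}
We use the presentation of Lemma~\ref{lem:monomials}. The operators satisfy \textbf{R.1} because $m^2=0$. They satisfy \textbf{R.3} by~\eqref{eq:operators} and the Jacobi identity. So the action exists.

The generators of $\Gamma_L(W_n\ot A)$ are of two kinds: $e^{ma}$ with $m$ a nonconstant monomial of $A$, and $e^{x_im'b}$ with $m'$ any monomial of $A$. The relations among those of the first kind present $\Gamma_L(A)$. The relations among those of the second kind say that they commute and are additive in $b$, so they present $(A\ot L)^n$. The mixed relations come in pairs, according to the order of the arguments of the commutator. By antisymmetry, both members of a pair are equivalent to
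\[
e^{ma}\,e^{x_im'b}\,e^{-ma}=e^{x_imm'[a,b]}\,e^{x_im'b}.
\]
This says that $e^{ma}$ acts by $\id+m\,\ad_a$. We have obtained the standard presentation of the semidirect product.
\end{proof}

Iterating the lemma gives a bijection of sets, natural in $L$,
\begin{equation}\label{eq:power}
\Gamma_L(A)\cong L^{r(A)},
\end{equation}
where $r(A)$ is the number of nonconstant monomials of $A$.

\begin{theorem}\label{thm:weil}
Let $L$ be a quasi-Lie ring and $G$ a Weil group.
\begin{enumerate}
\item $\Gamma_L$ is a Weil group, and $a\mapsto e^{xa}$ is an isomorphism of quasi-Lie rings $L\cong L(\Gamma_L)$.
\item Each homomorphism $L\to L(G)$ is induced by a unique homomorphism $\Gamma_L\to G$.
\item The resulting homomorphism $\Gamma_{L(G)}\to G$ is an isomorphism onto $G^0$.
\end{enumerate}
\end{theorem}
\begin{proof}
[1] Under Lemma~\ref{lem:semidirect}, the $i$-th projection $W_n\to W$ keeps the $i$-th copy of $A\ot L$ and kills the others. This proves \textbf{WS.1}.

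By the same lemma, the kernel of $y\mapsto0$ on $\Gamma_L(W\ot W\ot A)$ is $(W\ot A)\ot L=(A\ot L)^2$. The two copies are generated by the $e^{yma}$ and by the $e^{xyma}$. The subgroup described in \textbf{WS.2} is the semidirect product of this kernel with $\Gamma_L(A)$. The map $\xi_*$ fixes $\Gamma_L(A)$, and sends $e^{x_1ma}$ to $e^{yma}$ and $e^{x_2ma}$ to $e^{xyma}$. So it is an isomorphism onto that subgroup, which proves \textbf{WS.2}.

The case $n=1$, $A=\N$ of the lemma gives $L\cong L(\Gamma_L)$, and the brackets agree by \textbf{R.3}.

[2] A homomorphism inducing $\phi\colon L\to L(G)$ must send $e^{ua}$ to $e^{u\phi(a)}$, by naturality. By Proposition~\ref{prop:relations}, this rule respects the relations, and it is natural in $A$.

[3] The homomorphism lands in $G^0$. As a map into $G^0$ it is bijective at $\N$ and at $W$, so Lemma~\ref{lem:conservative} applies.
\end{proof}

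\subsection{Comparison with the bracket of vector fields}
Let $G$ be a group object of $\X$. By Theorem~\ref{thm:leung}, each object $P$ gives a Weil group $G_P(A)=\X(P,\T_AG)$. We check that its bracket is the one used in~\cite{La}.

Recall that the bracket of vector fields is $[X,X']=\{\T X'\circ X-c\circ\T X\circ X'\}$. The difference is taken in the bundle $p_{\T G}$. The map $\{f\}$ is characterized by the fact that $f$ is the sum of $z_{\T G}(p_{\T G}(f))$ and $l(\{f\})$ in the bundle $\T p_G$. The bracket of $\g(P)$ is given by the same formula, with the parameter held constant when $\T$ is applied.

\begin{proposition}\label{prop:comparison}
The bijection $L(G_P)\cong\g(P)$ of Lemma~\ref{lem:fixed} preserves sums and brackets.
\end{proposition}
\begin{proof}
We compute in $G_{G\times P}$, with $g$ the first projection, so that $X_a=ge^{xa}$. Lemma~\ref{lem:negatives} gives $X_a+X_b=X_{a+b}$. Since $\T$ preserves multiplication,
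\[
\T X_b\circ X_a=g\,e^{xa}e^{yb},\qquad c\circ\T X_a\circ X_b=g\,e^{yb}e^{xa}.
\]
Both lie over $ge^{yb}$. By Lemma~\ref{lem:negatives} for the group $\T G$, their difference is
\[
f=g\,(e^{xa},e^{yb})\,e^{yb}=(ge^{yb})\,g^{-1}\,(ge^{xy[a,b]}).
\]
Apply $\T$ to the formula for the sum in Lemma~\ref{lem:negatives}. It shows that $f$ is the sum of $ge^{yb}$ and $ge^{xy[a,b]}=l(X_{[a,b]})$ in the bundle $\T p_G$. Thus $\{f\}=X_{[a,b]}$.
\end{proof}

For a Lie group $G$, the sum and the bracket of $\Lie(G)=\T_\e G$ represent those of $\g(-)$, and its lift is the restriction of $l$. So the differential Lie algebra $\Lie(G)$ of \cite[Theorem~5.12]{La} satisfies
\begin{equation}\label{eq:structure}
\iota(a+b)=\iota(a)\iota(b),\qquad \T\iota\circ\lambda=l\circ\iota,\qquad l(\iota[a,b])=\big(\T z_G(\iota(a)),\,z_{\T G}(\iota(b))\big).
\end{equation}
These equations determine the structure, since $l$ is monic and $\iota$ is a split monomorphism.

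\begin{corollary}\label{cor:preservation}
A strict tangent functor which preserves finite products preserves Lie groups and their differential Lie algebras.
\end{corollary}
\begin{proof}
It preserves $\mu$, its splitting, and Equations~\eqref{eq:structure}.
\end{proof}

\section{Lie's second and third theorems}
In this section we prove the main theorem. We first treat the tangent category of Weil spaces, and then transport the result to tangent modules.

\subsection{Integration in Weil spaces}
The category $\EE$ has pointwise limits. By Theorem~\ref{thm:leung}, the formula $\T_CM=M(-\ot C)$ makes it a Cartesian tangent category. Every Weil group $G$ is a Lie group in $\EE$, by Theorem~\ref{thm:characterization}. Evaluating~\eqref{eq:structure} at $\N$ shows that $\Lie(G)(\N)=L(G)$ as quasi-Lie rings.

\begin{lemma}\label{lem:linear}
For $V\in\LieAlg(\EE)$, there are isomorphisms of quasi-Lie rigs $A\ot V(\N)\cong V(A)$, natural in $A$ and in $V$. Under them, $\lambda\colon V(A)\to V(A\ot W)$ is multiplication by the new variable. Consequently, $V\mapsto V(\N)$ is a fully faithful functor from $\LieAlg(\EE)$ to quasi-Lie rigs.
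\end{lemma}
\begin{proof}
For $a\in V(\N)$, let $1\cdot a\in V(A)$ be its image under $\N\to A$. For $u\in A$ of square zero, let $u\cdot a$ be the image of $\lambda(a)\in V(W)$ under $x\mapsto u$. By \textbf{D.1}, these are additive in $a$, and $0\cdot a=0$. By \textbf{WS.1}, $(x_1+x_2)\cdot a=x_1\cdot a+x_2\cdot a$. Therefore $u\cdot a=\sum_im_i\cdot a$ whenever $u=\sum_im_i$ has square zero. It follows that $\theta(m\ot a)=m\cdot a$, for monomials $m$, defines an additive map which is natural in $A$ and in $V$.

Axiom \textbf{D.2} says that $\lambda(x\cdot a)=xy\cdot a$. By naturality, $\lambda(m\cdot a)=mw\cdot a$ for every monomial $m$, where $w$ is the new variable; for $m=1$ this is the definition.

The map $\theta$ is bijective at $\N$. If it is bijective at $A$, then it is bijective at $A\ot W$ by \textbf{D.3}, and so at $A\ot W_n$ by \textbf{WS.1}. Hence it is invertible.

Bilinearity gives $[x\cdot a,1\cdot b]=[1\cdot a,x\cdot b]=x\cdot[a,b]$, and then
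\[
[x\cdot a,\,y\cdot b]=[z(x\cdot a),\lambda(1\cdot b)]=\lambda[x\cdot a,1\cdot b]=xy\cdot[a,b].
\]
By substitution and biadditivity, $\theta$ preserves brackets.

Finally, by naturality in $V$, a morphism with component $\phi$ at $\N$ has component $A\ot\phi$ at $A$. Conversely, for any homomorphism $\phi$, the maps $A\ot\phi$ are natural in $A$ and preserve lifts and brackets.
\end{proof}

\begin{proposition}\label{prop:E}
For each $V\in\LieAlg(\EE)$ there are a Weil group $\Gamma V$, trivial at $\N$, and a morphism $\eta\colon V\to\Lie(\Gamma V)$ with the following property. Every morphism $V\to\Lie(H)$ equals $\Lie(F)\circ\eta$ for a unique homomorphism $F\colon\Gamma V\to H$. If $V$ has negatives, then $\Gamma V=\Gamma_{V(\N)}$ and $\eta$ is invertible.
\end{proposition}
\begin{proof}
Let $L$ be the group completion of $V(\N)$. The bracket extends biadditively to $L$. The identities are additive in each variable, so they persist, and $L$ is the universal quasi-Lie ring under $V(\N)$. Put $\Gamma V=\Gamma_L$, and let $\eta$ correspond to $V(\N)\to L\cong L(\Gamma_L)$ under Lemma~\ref{lem:linear}. Theorem~\ref{thm:weil} and Lemma~\ref{lem:linear} give
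\[
\mathrm{Hom}(\Gamma_L,H)\cong\mathrm{Hom}(L,L(H))\cong\mathrm{Hom}(V(\N),L(H))\cong\mathrm{Hom}(V,\Lie(H)).
\]
If $V$ has negatives, then $\eta$ is invertible at $\N$, and hence invertible.
\end{proof}

\subsection{Tangent modules}
A single Weil space only records the maps out of one object of $\X$. To obtain a full embedding, one lets this object vary and remembers how maps are differentiated. We write $f^*$ for the action of a morphism $f$ of $\X$ on a presheaf.

\begin{definition}[{after Garner~\cite[Section~6]{Ga}}]
A \textbf{tangent module} on $\X$ is a functor $M\colon\X^{\mathrm{op}}\times\WW\to\Set$ such that each $M_P=M(P,-)$ is a Weil space, together with maps
\[
t\colon M(P,A)\to M(\T P,W\ot A),
\]
natural in $P$ and $A$, such that every $m\in M(P,A)$ satisfies
\begin{equation}\label{eq:module}
\begin{gathered}
p_P^*m=p_*tm,\qquad z_P^*tm=z_*m,\qquad s_P^*tm=s_*t_2m,\\
l_P^*ttm=l_*tm,\qquad c_P^*ttm=c_*ttm.
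\end{gathered}
\end{equation}
Here $t_2m\in M(\T_2P,W_2\ot A)$ is the element with components $\pi_1^*tm$ and $\pi_2^*tm$, which exists by the first axiom and \textbf{WS.1}. Tangent modules and natural transformations commuting with $t$ form a category $\Xh$.
\end{definition}

Each object $Q$ of $\X$ gives a tangent module $\Y Q(P,A)=\X(P,\T_AQ)$ with $tf=\T f$. In this case, the axioms~\eqref{eq:module} express the naturality of $p,z,s,l,c$. We include a proof of the next result in order to fix the form in which we use it.

\begin{theorem}[{Garner~\cite{Ga}}]\label{thm:garner}
The category $\Xh$ has pointwise limits, and is a Cartesian tangent category with $(\T_CM)(P,A)=M(P,A\ot C)$. The functor $\Y$ is a strict tangent functor which preserves finite products. There are natural bijections $\Xh(\Y Q,M)\cong M(Q,\N)$, so $\Y$ is fully faithful.
\end{theorem}
\begin{proof}
Pointwise limits of tangent modules are tangent modules, and so is each $\T_CM$. The assignment $C\mapsto\T_C$ is strict monoidal. It sends tangent limits to pointwise limits because each $M_P$ is a Weil space. So Theorem~\ref{thm:leung} gives the tangent structure. Moreover, $\T_C\Y=\Y\T_C$, and both $\T_C$ and $\Y$ preserve finite products.

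Given $M$, form the category $\mathbb C$ obtained from the disjoint union of $\X$ and $\WW$ by adding the elements of $M(P,A)$ as morphisms $P\to A$. Extend $\T$ to these morphisms by $t$. The axioms~\eqref{eq:module} say that $p,z,s,l,c$ remain natural. The tangent limits of $\X$ remain limits because no new morphism ends in $\X$. Those of $\WW$ remain limits because each $M_P$ is a Weil space. So $\mathbb C$ is a tangent category.

By the ordinary Yoneda lemma, a morphism $\Y Q\to M$ is a family of morphisms $m_A\colon\T_AQ\to A$ in $\mathbb C$, natural in $A$, with $m_{W\ot A}=tm_A$. This is a tangent transformation between two tangent functors $\WW\to\mathbb C$. By Theorem~\ref{thm:leung}, these correspond bijectively to the elements $m_\N\in M(Q,\N)$.
\end{proof}

\subsection{Integration in tangent modules}
For $B\in\WW$ and a Weil space $M$, put $S_BM=M(B\ot-)$. The structure map of a tangent module is then a morphism of Weil spaces $t\colon M_P\to S_WM_{\T P}$.

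The functors $S_B\colon\EE\to\EE$ and $(-)_P\colon\Xh\to\EE$ are strict tangent functors which preserve limits. By Corollary~\ref{cor:preservation}, they commute with $\Lie$. Explicitly, for a group $H$ of $\Xh$,
\[
\Lie(H)(P,A)=\ker\big(H(P,A\ot W)\to H(P,A)\big),
\]
and the maps $f^*$, $\varphi_*$ and $t$ of $\Lie(H)$ are restrictions of those of $H$.

\begin{proposition}\label{prop:lifting}
Let $\fa\in\LieAlg(\Xh)$. The Weil groups $\Gamma(\fa_P)$ form a group $\Gamma\fa$ of $\Xh$, and the maps $\eta_P$ form a morphism $\eta\colon\fa\to\Lie(\Gamma\fa)$. Every morphism $\fa\to\Lie(H)$ equals $\Lie(F)\circ\eta$ for a unique homomorphism $F\colon\Gamma\fa\to H$.
\end{proposition}
\begin{proof}
The structure maps of $\fa$ are morphisms of tangent modules. So $f^*\colon\fa_P\to\fa_{P'}$ and $t\colon\fa_P\to S_W\fa_{\T P}$ are morphisms of $\LieAlg(\EE)$.

Write $G_P=\Gamma(\fa_P)$. Say that a homomorphism $\Theta\colon S_BG_P\to S_{B'}G_{P'}$ \emph{covers} a morphism $\theta\colon S_B\fa_P\to S_{B'}\fa_{P'}$ if
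\[
\Lie(\Theta)\circ S_B\eta_P=S_{B'}\eta_{P'}\circ\theta.
\]
Covering is compatible with composition and with applying $S_W$. For $\varphi\colon B\to B'$, the map $\varphi_*$ covers $\varphi_*$, by the naturality of $\eta_P$. When $B=\N$, Proposition~\ref{prop:E} shows that each $\theta$ has exactly one cover.

Define $f^*$ and $t$ on $G$ as the covers of $f^*$ and $t$. The functoriality of $f^*$, the naturality of $t$ in $P$, and the axioms for $p,z,l,c$ each equate two homomorphisms out of $G_P$. The two sides cover the two sides of the same equation for $\fa$, so they are equal.

Since the axiom for $p$ holds, $t_2\colon G_P\to S_{W_2}G_{\T_2P}$ is defined and is a homomorphism. Its two components cover those of $t_2$ for $\fa$. By \textbf{WS.1} for $\Lie(G_{\T_2P})$, it covers $t_2$. The axiom for $s$ now follows in the same way. So $G$ is a group of $\Xh$, and $\eta$ commutes with $f^*$ and $t$ by construction.

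Let $\phi\colon\fa\to\Lie(H)$ be a morphism. There are unique homomorphisms $F_P\colon G_P\to H_P$ with $\Lie(F_P)\circ\eta_P=\phi_P$. Consider $t\circ F_P$ and $S_WF_{\T P}\circ t$. Applying $\Lie$ and precomposing with $\eta_P$ turns them into $t\circ\phi_P$ and $S_W\phi_{\T P}\circ t$, which are equal. By uniqueness, $F$ commutes with $t$. The same argument applies to $f^*$.
\end{proof}

\begin{definition}
A group $H$ of $\Xh$ is \textbf{infinitesimal} if $H(P,\N)$ is trivial for every $P$. By Theorem~\ref{thm:garner}, this means that every morphism $\Y P\to H$ is constant at the unit.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\X$ be any Cartesian tangent category.
\begin{enumerate}
\item Every group object of $\Xh$ is a Lie group. For each Lie group $G$ of $\X$, $\Lie(\Y G)\cong\Y\Lie(G)$.
\item The functor $\Lie\colon\Grp(\Xh)\to\LieAlg(\Xh)$ has the left adjoint $\Gamma$, so $\Xh$ is a Lie tangent category. The unit $\fa\to\Lie(\Gamma\fa)$ is invertible if and only if $\fa$ has negatives.
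\item The counit $\Gamma\Lie(H)\to H$ is an isomorphism onto the normal subgroup
\[
H^0(P,A)=\ker\big(H(P,A)\to H(P,\N)\big).
\]
The adjunction restricts to an equivalence between differential Lie algebras with negatives and infinitesimal groups.
\end{enumerate}
\end{theorem}
\begin{proof}
[1] Idempotents split in $\Xh$, so Theorem~\ref{thm:characterization} applies. The second claim is Corollary~\ref{cor:preservation}.

[2] The adjunction is Proposition~\ref{prop:lifting}. If $\fa$ has negatives, each $\eta_P$ is invertible by Proposition~\ref{prop:E}. Conversely, the Lie algebra of a Lie group has negatives.

[3] At each $P$, the counit is the homomorphism of Theorem~\ref{thm:weil}[3]. So it is injective with image $H^0$. It is therefore invertible exactly when $H$ is infinitesimal. Any adjunction restricts to an equivalence between the objects with invertible unit and those with invertible counit.
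\end{proof}

\begin{corollary}\label{cor:integrable}
Let $\g$ be a differential Lie algebra of $\X$. The following are equivalent:
\begin{enumerate}
\item $\g$ has negatives;
\item $\g$ becomes the Lie algebra of a Lie group under some full embedding of Cartesian tangent categories.
\end{enumerate}
In that case, for each Lie group $H$ of $\X$, the morphisms $\g\to\Lie(H)$ of $\LieAlg(\X)$ correspond bijectively to the homomorphisms $\Gamma\Y\g\to\Y H$.
\end{corollary}
\begin{proof}
If $\g$ has negatives, then $\Y\g\cong\Lie(\Gamma\Y\g)$. Conversely, under [2] the image of $\g$ has a negation, which comes from $\X$ by full faithfulness. The last claim combines the adjunction with the full faithfulness of $\Y$.
\end{proof}

\section{The classification of group objects}
Theorem~\ref{thm:main} recovers the subgroup $H^0$ from $\Lie(H)$. In this section we determine exactly which further data are needed to recover $H$.

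\subsection{Harish-Chandra pairs}
Let $\fa\in\LieAlg(\Xh)$ have negatives, and put $L(P)=\fa(P,\N)$. By Lemma~\ref{lem:linear} and the axiom for $p$, each $a\in L(P)$ has a unique \textbf{derivative} $Da\in L(\T P)$ with
\[
ta=1\cdot p_P^*a+x\cdot Da.
\]
For $\fa=\Y\g$, this is the usual derivative of $a\colon P\to\g$. From now on, we omit pullback along the projections to $P$ from the notation.

\begin{lemma}\label{lem:t}
Let $H$ be a group of $\Xh$ with $\Lie(H)=\fa$. For $a\in L(P)$ and $u\in A$ of square zero,
\[
t(e^{ua})=e^{ua}\,e^{xuDa},
\]
where $x$ is the new variable of $W\ot A$.
\end{lemma}
\begin{proof}
By~\eqref{eq:structure}, the inclusion $\fa(\T P,W)\subseteq H(\T P,W\ot W)$ sends sums to products, $1\cdot b$ to $e^{yb}$, and $x\cdot b$ to $e^{xyb}$. So $t(e^{ya})=e^{ya}e^{xyDa}$. Now substitute $u$ for $y$, using the naturality of $t$.
\end{proof}

\begin{definition}
A \textbf{Harish-Chandra pair} $(K,\fa)$ over $\X$ consists of:
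\begin{itemize}
\item a differential Lie algebra $\fa$ of $\Xh$ with negatives;
\item a presheaf of groups $K$ on $\X$;
\item an action $\Ad$ of $K(P)$ on the quasi-Lie ring $L(P)$, natural in $P$;
\item functions $\delta\colon K(P)\to L(\T P)$, natural in $P$.
\end{itemize}
These are subject to the following conditions:
\begin{description}
\item[HC.1] $\delta(kk')=\delta k+\Ad_k\delta k'$;
\item[HC.2] $D(\Ad_ka)=\Ad_kDa+[\delta k,\Ad_ka]$;
\item[HC.3] $z_P^*\delta k=0$, \ $s_P^*\delta k=\pi_1^*\delta k+\pi_2^*\delta k$, \ and \ $l_P^*D\delta k=\delta k$;
\item[HC.4] $c_P^*D\delta k-D\delta k=[p_{\T P}^*\delta k,\,(\T p_P)^*\delta k]$.
\end{description}
A morphism of pairs consists of a morphism of presheaves of groups and a morphism of differential Lie algebras which together commute with $\Ad$ and $\delta$.
\end{definition}

One should read $\delta k$ as the logarithmic derivative $\mathrm dk\,k^{-1}$. Condition \textbf{HC.3} says that it is a differential $1$-form, and \textbf{HC.4} is the Maurer--Cartan equation.

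\subsection{The group of a Harish-Chandra pair}
Suppose given data $(\fa,K,\Ad,\delta)$ as in the definition, without assuming \textbf{HC.1}--\textbf{HC.4}. Define
\begin{equation}\label{eq:H}
H(P,A)=\Gamma_{L(P)}(A)\rtimes K(P),\qquad k\,e^{ua}\,k^{-1}=e^{u\Ad_ka}.
\end{equation}
This is functorial in $P$ and $A$. Each $H_P$ is a Weil group, since its underlying functor is the product of a Weil space and a constant functor. Let $t$ be given on the first factor by the structure map of $\Gamma\fa$, and on the second by
\begin{equation}\label{eq:tk}
tk=e^{x\delta k}k.
\end{equation}

\begin{lemma}\label{lem:HC}
These rules make $H$ a group of $\Xh$ if and only if \textbf{HC.1}--\textbf{HC.4} hold.
\end{lemma}
\begin{proof}
We use throughout that $b\mapsto e^{xb}$ and $b\mapsto e^{xyb}$ are injective.

Since $(tk)(tk')=e^{x(\delta k+\Ad_k\delta k')}kk'$, the map $t$ is a homomorphism on $K(P)$ if and only if \textbf{HC.1} holds. It then extends to a homomorphism on the semidirect product if and only if it respects the conjugation formula in~\eqref{eq:H}. By Lemma~\ref{lem:t} for $\Gamma\fa$ and by \textbf{R.3},
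\begin{align*}
(tk)\,t(e^{ua})\,(tk)^{-1}&=e^{u\Ad_ka}\,e^{xu(\Ad_kDa+[\delta k,\Ad_ka])},\\
t(e^{u\Ad_ka})&=e^{u\Ad_ka}\,e^{xuD(\Ad_ka)}.
\end{align*}
These agree for all $u$ if and only if \textbf{HC.2} holds; for necessity, take $A=W$ and $u=y$. The resulting homomorphism $t$ is natural in $P$ and $A$, because it is so on each factor.

Each axiom in~\eqref{eq:module} now equates two homomorphisms which agree on $\Gamma\fa$. By naturality in $A$, it is enough to test it on the elements $k\in K(P)=H(P,\N)$. The axiom for $p$ always holds. The axiom for $z$ reads $z_P^*\delta k=0$. Since
\[
t_2k=e^{x_1\pi_1^*\delta k}\,e^{x_2\pi_2^*\delta k}\,k,
\]
the axiom for $s$ is the second equation of \textbf{HC.3}.

For the last two axioms, put $\alpha=(\T p_P)^*\delta k$ and $\beta=p_{\T P}^*\delta k$. Apply $t$ to $tk=e^{y\delta k}\,p_P^*k$. Lemma~\ref{lem:t} and the naturality of $\delta$ give
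\[
ttk=e^{xyD\delta k}\,e^{y\beta}\,e^{x\alpha}\,k.
\]
Both $p_{\T P}\circ l_P$ and $\T p_P\circ l_P$ equal $z_P\circ p_P$. So, given the axiom for $z$, we have $l_P^*\alpha=l_P^*\beta=0$. Hence $l_P^*ttk=e^{xy\,l_P^*D\delta k}k$, whereas $l_*tk=e^{xy\delta k}k$. The axiom for $l$ is thus the third equation of \textbf{HC.3}.

Finally, $c_P^*$ exchanges $\alpha$ and $\beta$, whereas $c_*$ exchanges $x$ and $y$. Therefore
\begin{align*}
c_P^*ttk&=e^{xy\,c_P^*D\delta k}\,e^{y\alpha}e^{x\beta}\,k,\\
c_*ttk&=e^{xyD\delta k}\,e^{x\beta}e^{y\alpha}\,k=e^{xy(D\delta k+[\beta,\alpha])}\,e^{y\alpha}e^{x\beta}\,k.
\end{align*}
So the axiom for $c$ is \textbf{HC.4}.
\end{proof}

\begin{theorem}\label{thm:HC}
The assignment $H\mapsto(H(-,\N),\Lie(H))$ is an equivalence between $\Grp(\Xh)$ and the category of Harish-Chandra pairs over $\X$.
\end{theorem}
\begin{proof}
Given $H$, put $K=H(-,\N)$ and $\fa=\Lie(H)$. Conjugation by $k\in K(P)$ is an automorphism of the Weil group $H_P$, so it induces an automorphism $\Ad_k$ of $L(P)$. By the axiom for $p$, Equation~\eqref{eq:tk} defines a unique $\delta k$. These constructions are natural in $P$ and in $H$. By Theorem~\ref{thm:main}[3], $H$ is the semidirect product~\eqref{eq:H}, with $t$ as described there. So $(K,\fa)$ is a Harish-Chandra pair by Lemma~\ref{lem:HC}.

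Conversely, the lemma produces a group $H$ from any pair $(K,\fa)$. It satisfies $H(-,\N)=K$ and $H^0=\Gamma\fa$. Hence $\Lie(H)=\Lie(H^0)\cong\fa$, and \eqref{eq:H} and~\eqref{eq:tk} return the given $\Ad$ and $\delta$. So the functor is essentially surjective.

A homomorphism $H\to H'$ preserves both factors of~\eqref{eq:H}, and is determined by its restrictions to them. By Theorem~\ref{thm:main}, these restrictions amount to morphisms $\fa\to\fa'$ and $K\to K'$. Two such morphisms combine into homomorphisms of the semidirect products exactly when they commute with $\Ad$. By~\eqref{eq:tk}, the result commutes with $t$ exactly when they commute with $\delta$. So the functor is fully faithful.
\end{proof}

\section{Consequences and examples}
We close by determining the identities of Lie algebras of Lie groups, and by looking at the two classical tangent categories.

\subsection{The identities of the Lie bracket}

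\begin{corollary}\label{cor:identities}
An identity in the operations $0,+,-,[,]$ holds in the Lie algebra of every Lie group of every Cartesian tangent category if and only if it holds in every quasi-Lie ring.
\end{corollary}
\begin{proof}
The generalized elements of $\Lie(G)$ form quasi-Lie rings. Conversely, by Theorem~\ref{thm:weil}, each quasi-Lie ring $L$ is isomorphic to $\Lie(\Gamma_L)(\N)$, where $\Gamma_L$ is a Lie group of $\EE$.
\end{proof}

In particular, the antisymmetry axiom in \cite[Definition~5.1]{La} cannot be strengthened to $[a,a]=0$, as the next example shows.

\subsection{Algebraic geometry}

\begin{example}\label{ex:char2}
Let $\X$ be the category of affine schemes over $\mathbb F_2$. Let $\g$ be the affine plane, with its usual differential structure and the bilinear bracket
\[
[(a_1,a_2),(b_1,b_2)]=(0,a_1b_1).
\]
The bracket is antisymmetric because $2=0$, and all double brackets vanish. So $\g$ is a differential Lie algebra with negatives. Its global element $a=(1,0)$ has $[a,a]\neq0$.

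For an affine group scheme $H$, the global elements of $\Lie(H)$ are the left-invariant derivations under the commutator \cite[Theorem~6.4]{La}. These satisfy $[a,a]=0$. Hence $\g$ is not the Lie algebra of any group of $\X$, although it is the Lie algebra of the group $\Gamma\Y\g$ of $\Xh$. So the passage to an extension in Corollary~\ref{cor:integrable} cannot be avoided.
\end{example}

\subsection{Differential geometry}
Let $\X=\SMan$. For a Lie group $G$ with Lie algebra $\g$, Theorem~\ref{thm:main} identifies $(\Gamma\Y\g)(P,A)$ with the group of smooth maps from $P$ to the fibre of $\T_AG$ over the unit. The Harish-Chandra pair of $\Y G$ has $K(P)=C^\infty(P,G)$, with the adjoint action and the right logarithmic derivative.

\subsection{A smaller extension}
The groups $\Gamma\Y\g$ are built from finite powers of $\g$, so arbitrary presheaves are not needed for them. Let $\X^\flat$ be the full subcategory of $\Xh$ on the modules $M$ such that each presheaf $M(-,A)$ is representable. Such a module is a diagram $\WW\to\X$ with extra structure.

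\begin{corollary}
Suppose that idempotents split in $\X$. Then $\X^\flat$ is a Cartesian tangent category which contains $\X$ fully, and all of its groups are Lie groups. Its functor $\Lie$ is an equivalence from infinitesimal groups to differential Lie algebras with negatives.
\end{corollary}
\begin{proof}
The subcategory $\X^\flat$ contains the image of $\Y$. It is closed under finite products, retracts and all $\T_C$. So it is a Cartesian tangent category in which idempotents split, and it is closed under $\Lie$. If $\fa$ lies in $\X^\flat$ and has negatives, then~\eqref{eq:power} gives $(\Gamma\fa)(-,A)\cong\fa(-,\N)^{r(A)}$, which is representable. Hence the equivalence of Theorem~\ref{thm:main} restricts to $\X^\flat$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} L. Aintablian and C. Blohmann, \emph{Cartan calculus in tangent categories}, arXiv:2607.11169.
\bibitem{Be08} W. Bertram, \emph{Differential geometry, Lie groups and symmetric spaces over general base fields and rings}, Mem. Amer. Math. Soc. 192 (2008), arXiv:math/0502168.
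\bibitem{Be14} W. Bertram, \emph{Weil spaces and Weil-Lie groups}, arXiv:1402.2619.
\bibitem{Bu} M. Burke, \emph{A synthetic version of Lie's second theorem}, arXiv:1605.06378.
\bibitem{CSW} F. Chen, B. Sun and C. Wang, \emph{Lie pairs and formal Lie groups}, arXiv:2604.25616.
\bibitem{CC14} J. R. B. Cockett and G. S. H. Cruttwell, \emph{Differential structure, tangent structure, and SDG}, Appl. Categ. Structures 22 (2014), 331--417.
\bibitem{CC18} J. R. B. Cockett and G. S. H. Cruttwell, \emph{Differential bundles and fibrations for tangent categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 59 (2018), 10--92.
\bibitem{CS} R. Cockett and F. Schwarz, \emph{Lie groups in tangent join restriction categories}, arXiv:2509.18410.
\bibitem{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.
\bibitem{Di} M. Didry, \emph{Construction of groups associated to Lie- and to Leibniz-algebras}, J. Lie Theory 17 (2007), 399--426.
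\bibitem{Ga} R. Garner, \emph{An embedding theorem for tangent categories}, Adv. Math. 323 (2018), 668--687, arXiv:1704.08386.
\bibitem{La} M. Lanfranchi, \emph{The Lie group-Lie algebra correspondence in tangent categories}, arXiv:2609.03449.
\bibitem{La2} M. Lanfranchi, \emph{General linear groups in tangent categories}, arXiv:2611.17702.
\bibitem{Le} P. Leung, \emph{Classifying tangent structures using Weil algebras}, Theory Appl. Categ. 32 (2017), 286--337.
\bibitem{Ma} B. MacAdam, \emph{The functorial semantics of Lie theory}, PhD thesis, University of Calgary, 2022, arXiv:2301.00305.
\bibitem{Ni} H. Nishimura, \emph{From Lie algebras to Lie groups within synthetic differential geometry: Weil sprouts of Lie's third fundamental theorem}, arXiv:1307.5520.
\bibitem{Ro} J. Rosick\'y, \emph{Abstract tangent functors}, Diagrammes 12 (1984), JR1--JR11.
\bibitem{Vi} C. Vizman, \emph{The group structure for jet bundles over Lie groups}, arXiv:1304.5024.
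\end{thebibliography}

\end{document}
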